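\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[A short proof of superdiffusivity in the curl of the GFF]{A short proof of $\sqrt{\log t}$-superdiffusivity\\ in the curl of the 2d GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a planar Brownian particle whose drift is the curl of a mollified Gaussian Free Field. Cannizzaro, Haunschmid-Sibitz and Toninelli showed that its diffusion coefficient grows like $\sqrt{\log t}$, in the sense of Laplace transforms and up to powers of $\log\log t$. We give a short proof of their theorem, which loses no such powers and also yields the known two-sided bound in real time. The upper and the lower bound both come from testing the generator equation against one explicit function, whose Wiener chaos kernels are supported on lacunary sets of momenta. On these sets the main terms cancel, and the rest is controlled uniformly in the order of the chaos by a weighted Cauchy--Schwarz inequality.
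\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large time behaviour of the solution of
\begin{equation}\label{eq:SDE}
\dd X(t)=\omega(X(t))\,\dd t+\dd B(t),\qquad X(0)=0,
\end{equation}
where $B$ is a standard Brownian motion in $\R^2$ and $\omega=(\partial_2\xi,-\partial_1\xi)$ is the curl of an independent, mollified Gaussian Free Field (GFF) $\xi$. An incompressible drift enhances diffusion. Since every dyadic scale contributes the same amount to the variance of $\xi$, the enhancement never saturates, and the mean square displacement is of order $t\sqrt{\log t}$. Our aim is to prove this fact by an elementary computation.

The prediction of logarithmic superdiffusivity in two dimensions has its origin in the work of Alder and Wainwright \cite{AW}. For \eqref{eq:SDE}, T\'oth and Valk\'o \cite{TV} conjectured the order $t\sqrt{\log t}$ and proved, for the Laplace transform, bounds corresponding to $t\log\log t$ and $t\log t$. Cannizzaro, Haunschmid-Sibitz and Toninelli \cite{CHT} established the conjecture, again for the Laplace transform, up to factors $(\log\log t)^{\pm(1+\eps)}$. Building on \cite{LQSY,Yau}, they truncate the generator in Wiener chaos and run about $\log\log t$ steps of a recursion between upper and lower operator bounds, with a precise control of the constant lost at each step.

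The $\log\log t$ factors were removed, in real time and for a sharp Fourier cut-off, by Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW}, using scale-by-scale homogenization. Their proof, as streamlined by Morfe, Otto and Wagner \cite{MOW}, is the simplest previous one we know. It follows a proxy corrector, a proxy flux corrector and a residuum through the scales, and closes the estimates at small coupling with the help of a fourth moment bound. General couplings are then reached by monotonicity, and an infrared cut-off is removed. Armstrong, Bou-Rabee and Kuusi \cite{ABK} obtained a much stronger result, a quenched invariance principle with the exact constant, by a much longer argument. Resolvent methods have meanwhile given exact asymptotics for other critical models \cite{CMT,CKM,Moulard}.

Our argument runs as follows. The quantity to be estimated is $R=\langle\phi,(\lambda-\cG)^{-1}\phi\rangle$, where $\cG$ generates the environment seen from the particle and $\phi=\omega_1(0)$. We write down a function $\chi$ such that, for an explicit number $\nu_\lambda$ of order $\sqrt{|\log\lambda|}$, one has $\langle\phi,\chi\rangle=\nu_\lambda-\frac12$, while $(\lambda-\cG)\chi-\phi$ is $O(\sqrt{\nu_\lambda})$ in the norm dual to the energy. This gives
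\[
\big|\tfrac12+R-\nu_\lambda\big|\le C\sqrt{\nu_\lambda R},
\]
which bounds $R$ from both sides, however large $C$ may be. There is thus no recursion of operator bounds, no flux corrector, no moment beyond the second and no small parameter.

Several ingredients are borrowed. The Fock space setting is that of \cite{TV,CHT}. Building test functions from a high frequency part of the drift goes back to Gubinelli and Perkowski \cite{GP}. Approximate solutions obtained by iterating the creation operator against a renormalised diagonal propagator appear in \cite{CGT}. Closest to our approach is the work of Cannizzaro, Moulard and Toninelli \cite{CMT} on the stochastic Burgers equation, where the drift is split as $\cA^\sharp+\cA^\flat$ so that $\cA^\sharp$ produces no off-diagonal terms; we keep their notation. Our running diffusivity solves the differential equation of \cite{CMOW}, and $\chi$ may be viewed as a Fourier relative of their proxy corrector. The shortening comes from two observations. First, $\cA^\flat$ satisfies a sector condition with \emph{no dependence on the order of the chaos} as soon as one of its two arguments is supported on lacunary sets (Lemma \ref{lem:flat}). Second, as explained above, the constant in this condition need not be small.

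\subsection*{Organization of the article}
Section \ref{sec:model} contains the definition of the model and the result, and Section \ref{sec:prelim} the standard description of the generator. The core of the proof is Section \ref{sec:gen}, where $\chi$ is constructed and estimated. We conclude in Section \ref{sec:proof}. A few one-variable integrals are computed in Appendix \ref{app}. The only facts taken from the literature are the stationarity of the environment process and the basic properties of multiple Wiener--It\^o integrals.

\section{The model and main result}\label{sec:model}

We work in the setting of \cite{CHT}.

\begin{assumption}\label{a:V}
$V=U*U$, where $U\colon\R^2\to\R$ is smooth, radial, exponentially decaying and of integral one.
\end{assumption}

The Fourier transform $\widehat V=\widehat U^2$ is then radial, non-negative, continuous, bounded and integrable, and $\widehat V(0)=1$. We set $M=\sup\widehat V$ and, using polar coordinates $(r,\theta)$ for $q$,
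\begin{equation}\label{eq:mu}
\mu(\dd q)=\frac{\widehat V(q)}{2\pi|q|^2}\,\dd q=\widehat V(r)\,\frac{\dd r}{r}\,\frac{\dd\theta}{2\pi}.
\end{equation}
This is the spectral measure of the mollified GFF, whose covariance is $V*(-\log|\cdot|)$. Its curl $\omega$ is the smooth, divergence-free, centred Gaussian field with
\[
\mathbb E[\omega(x)\otimes\omega(y)]=\int e^{iq\cdot(x-y)}\,q^\perp\otimes q^\perp\,\mu(\dd q),\qquad q^\perp=(q_2,-q_1).
\]
We write $\mathbb P$ for the law of $\omega$ and $\mathbf E$ for the expectation over both $\omega$ and $B$. Because $\omega$ is translation invariant and divergence-free, the environment process $\omega_t=\omega(X(t)+\cdot)$ is a Markov process with stationary law $\mathbb P$; see \cite[Chapter 11]{KLO}.

Throughout, $c$ and $C$ denote positive constants that depend only on $V$ and may change from line to line.

\subsection{Main result}
For $\lambda>0$, let
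\[
D(\lambda)=\int_0^\infty e^{-\lambda t}\,\mathbf E|X(t)|^2\,\dd t .
\]

\begin{thm}\label{th:main}
Under Assumption \ref{a:V}, for all $0<\lambda\le1$,
\begin{equation}\label{eq:main}
c\,\sqrt{1+|\log\lambda|}\le\lambda^2D(\lambda)\le C\,\sqrt{1+|\log\lambda|}.
\end{equation}
\end{thm}

\begin{remark}
The main theorem of \cite{CHT} places $\lambda^2D(\lambda)/\sqrt{|\log\lambda|}$ between constant multiples of $(\log|\log\lambda|)^{-1-\eps}$ and $(\log|\log\lambda|)^{1+\eps}$. As the double logarithm vanishes at $\lambda=e^{-1}$, that statement is to be read on intervals $(0,\lambda_0]$ with $\lambda_0<e^{-1}$. On any such interval it follows from \eqref{eq:main}, for every $\eps>0$.
\end{remark}

Since the two sides of \eqref{eq:main} match, one can pass to real time in a few lines and recover the order of growth found in \cite{CMOW}.

\begin{cor}\label{cor:time}
For all $t\ge1$, one has $c\,t\sqrt{1+\log t}\le\mathbf E|X(t)|^2\le C\,t\sqrt{1+\log t}$.
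\end{cor}

\section{Preliminaries}\label{sec:prelim}

Write $\omega(x)=\int iq^\perp e^{iq\cdot x}\,W(\dd q)$, where $W$ is the Hermitian Gaussian noise of intensity $\mu$. Every $f\in L^2(\mathbb P)$ has a chaos expansion $f=\sum_{n\ge0}\frac1{n!}I_n(f_n)$, where $I_n$ is the $n$-fold Wiener--It\^o integral against $W$ and $f_n$ is a symmetric function of $n$ momenta. Following Guichardet \cite{Gui}, we regard $(f_n)_{n\ge0}$ as a single function, again called $f$, of a finite set $\sigma\subset\R^2$. Thus $f_n$ is the restriction of $f$ to sets with $n$ elements. We put
\[
\int f(\sigma)\,\dd\sigma=f(\emptyset)+\sum_{n\ge1}\frac1{n!}\int f(\{p_1,\dots,p_n\})\prod_{j=1}^n\mu(\dd p_j),
\qquad P(\sigma)=\sum_{p\in\sigma}p,\qquad \cN(\sigma)=\#\sigma,
\]
and we abbreviate $\sigma\cup\{q\}$ and $\sigma\setminus\{q\}$ to $\sigma\cup q$ and $\sigma\setminus q$. Directly from the definition, for $\Phi$ non-negative or integrable,
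\begin{equation}\label{eq:sumint}
\iint\Phi(\sigma,q)\,\mu(\dd q)\,\dd\sigma=\int\sum_{q\in\tau}\Phi(\tau\setminus q,q)\,\dd\tau .
\end{equation}
In this notation, the standard facts we need are the following \cite[Chapters 4 and 5]{Major}.
\begin{itemize}
\item The scalar product of $L^2(\mathbb P)$ is $\langle f,g\rangle=\int\overline{f(\sigma)}g(\sigma)\,\dd\sigma$; its norm is denoted by $\|\cdot\|$. The random variable $f$ is real if and only if $f(-\sigma)=\overline{f(\sigma)}$. The word ``real'' will always have this meaning.
\item Translating the environment by $x$ multiplies $f(\sigma)$ by $e^{ix\cdot P(\sigma)}$. So the gradient $\nabla$ along translations is multiplication by $iP$.
\item If $a$ is real and in the first chaos, and $f$ has a finite expansion, then the product of the two random variables has kernel
\[
\sigma\mapsto\sum_{q\in\sigma}a(\{q\})f(\sigma\setminus q)+\int\overline{a(\{q\})}\,f(\sigma\cup q)\,\mu(\dd q).
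\]
\end{itemize}
Let $u\times v=u_1v_2-u_2v_1=-u^\perp\cdot v$. The last two facts show that $\omega(0)\cdot\nabla=\cA_+-\cA_-$, where
\begin{equation}\label{eq:A}
\begin{split}
\cA_+f(\tau)&=\sum_{q\in\tau}\big(q\times P(\tau\setminus q)\big)f(\tau\setminus q),\\
\cA_-f(\sigma)&=\int\big(q\times P(\sigma)\big)f(\sigma\cup q)\,\mu(\dd q).
\end{split}
\end{equation}
Here we used the identity $q\times P(\sigma\cup q)=q\times P(\sigma)$, which also gives
\begin{equation}\label{eq:cross}
|q\times P(\sigma)|\le|q|\,\min\big(|P(\sigma)|,|P(\sigma\cup q)|\big).
\end{equation}
By \eqref{eq:cross}, Cauchy--Schwarz in $q$ and \eqref{eq:sumint}, since $\int|q|^2\mu(\dd q)<\infty$, we have the crude bound
\begin{equation}\label{eq:crude}
\|\cA_\pm f\|\le C\,\|\sqrt{\cN+1}\,Pf\|.
\end{equation}
It remains true if the sum and the integral in \eqref{eq:A} are restricted in any way. Let $\cD$ be the space of real $f\in L^2(\mathbb P)$ for which $|P|^2f$ and $\sqrt{\cN+1}\,Pf$ are square integrable. By \eqref{eq:sumint}, $\langle g,\cA_+f\rangle=\langle\cA_-g,f\rangle$ for $f,g\in\cD$.

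\begin{lem}\label{lem:gen}
The semigroup $(T_t)_{t\ge0}$ of the environment process is a strongly continuous contraction semigroup on $L^2(\mathbb P)$. The domain of its generator $\cG$ contains $\cD$, and on $\cD$
\begin{equation}\label{eq:G}
\cG=-\tfrac12|P|^2+\cA_+-\cA_- .
\end{equation}
\end{lem}

\begin{proof}
Contractivity follows from stationarity. Let $\Sigma_{n,K}$ be the collection of sets with at most $n$ elements, all of modulus at most $K$, and let $f$ be real and supported on $\Sigma_{n,K}$. Almost surely, $f$ equals $\int\eta(y)f(\omega(y+\cdot))\,\dd y$, where $\eta$ is a Schwartz function with $\widehat\eta=1$ on the ball of radius $nK$. This version of $f$ is smooth along translations. It\^o's formula, whose martingale term is square integrable by stationarity, gives
\[
T_tf-f=\int_0^tT_s\big(\tfrac12\Delta f+\omega(0)\cdot\nabla f\big)\,\dd s .
\]
As such $f$ are dense, the semigroup is strongly continuous, and \eqref{eq:G} holds for them. For general $f\in\cD$, apply this to $f\one_{\Sigma_{n,n}}$ and let $n\to\infty$, using \eqref{eq:crude} and the fact that $\cG$ is closed.
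\end{proof}

The first component of the drift at the origin, $\phi$, lies in the first chaos and has kernel $\phi(\{q\})=iq_2$. Set
\[
R(\lambda)=\langle\phi,(\lambda-\cG)^{-1}\phi\rangle .
\]
We have $X_1(t)=B_1(t)+F(t)$ with $F(t)=\int_0^t\phi(\omega_s)\,\dd s$. By stationarity, $\mathbf EF(t)^2=2\int_0^t(t-s)\langle\phi,T_s\phi\rangle\,\dd s$, whose Laplace transform is $2\lambda^{-2}R(\lambda)$. By isotropy, $\mathbf E|X(t)|^2=2\,\mathbf EX_1(t)^2$. The triangle inequality for the norm $(\lambda^2\int_0^\infty e^{-\lambda t}\,\mathbf E[\,\cdot^2]\,\dd t)^{1/2}$, in which $B_1$ has norm one, now gives
\begin{equation}\label{eq:DR}
\Big|\sqrt{\lambda^2D(\lambda)/2}-\sqrt{2R(\lambda)}\Big|\le1 .
\end{equation}

\section{The generator equation and its approximate solution}\label{sec:gen}

Fix $0<\lambda\le1$ and let $h=(\lambda-\cG^*)^{-1}\phi$. Then $h$ is real, $R(\lambda)=\langle h,\phi\rangle$, and
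\begin{equation}\label{eq:weak}
\langle h,(\lambda-\cG)f\rangle=\langle\phi,f\rangle\qquad\text{for all }f\in\cD .
\end{equation}
The only estimate we need on $h$ is the usual energy inequality for the norm
\[
\|f\|_\lambda^2=\lambda\|f\|^2+\tfrac12\|Pf\|^2 .
\]
Formally it is obtained by taking $f=h$ in \eqref{eq:weak}. We justify it by a standard truncation (compare \cite{HTV}).

\begin{lem}\label{lem:energy}
One has $\|h\|_\lambda^2\le R(\lambda)$.
\end{lem}

\begin{proof}
Let $n\ge1$, $h_{\le n}=h\one_{\cN\le n}$ and $f=h\one_{\Sigma_{n,K}}\in\cD$. The function $(\cA_+-\cA_-)f$ is orthogonal to $f$ and supported on $\{\cN\le n+1\}$. So \eqref{eq:weak} and \eqref{eq:crude} give
\[
\|f\|_\lambda^2=\langle\phi,f\rangle+\langle h_{\le n+1}-f,(\cA_+-\cA_-)f\rangle
\le\langle\phi,f\rangle+C\sqrt n\,\|h_{\le n+1}-f\|\,\|f\|_\lambda .
\]
Letting $K\to\infty$, we see that $\|h_{\le n}\|_\lambda$ is finite and that
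\[
\|h_{\le n}\|_\lambda^2\le R(\lambda)+C\sqrt n\,\|h_{n+1}\|\,\|h_{\le n}\|_\lambda .
\]
Since $\sum_n\|h_n\|^2<\infty$, we have $\sqrt n\,\|h_{n+1}\|\to0$ along a subsequence, and the claim follows.
\end{proof}

\subsection{A lacunary test function}
Define the running diffusivity at momentum $r>0$, and its value at the scale set by $\lambda$, by
\begin{equation}\label{eq:nu}
\nu(r)=\Big(\frac14+\mu(|q|>r)\Big)^{1/2},\qquad\nu_\lambda=\nu(2\sqrt\lambda).
\end{equation}
We measure the size of a set of momenta by
\[
\rho(\sigma)=\sqrt\lambda+\sum_{p\in\sigma}|p|,\qquad\text{and write}\quad q\succ\sigma\quad\text{if}\quad|q|>2\rho(\sigma).
\]
A non-empty set is \emph{lacunary} if it can be listed as $p_1,\dots,p_n$ with $p_j\succ\{p_1,\dots,p_{j-1}\}$ for all $1\le j\le n$. The listing is then by increasing modulus, hence unique. Let $\Lambda$ be the collection of lacunary sets. It has two evident properties.
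\begin{itemize}
\item[(L1)] A non-empty subset of a lacunary set is lacunary.
\item[(L2)] If $\tau\in\Lambda$ and $|\tau|_\infty=\max_{p\in\tau}|p|$, then $|\tau|_\infty\le\rho(\tau)\le\frac32|\tau|_\infty\le3|P(\tau)|$.
\end{itemize}
The test function $\chi$ vanishes outside $\Lambda$, and on $\Lambda$ it is given by
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi(\{q\})&=\frac{\phi(\{q\})}{\nu(|q|)\,|q|^2}&&\text{for }q\succ\emptyset,\\
\chi(\sigma\cup q)&=\frac{q\times P(\sigma)}{\nu(|q|)\,|P(\sigma)+q|^2}\,\chi(\sigma)\quad&&\text{for }q\succ\sigma\ne\emptyset .
\end{aligned}
\end{equation}
If $\sigma\notin\Lambda$, the second line reads $0=0$, by (L1). The main result of this section is the following.

\begin{thm}\label{th:chi}
The function $\chi$ belongs to $\cD$ and satisfies $\langle\phi,\chi\rangle=\nu_\lambda-\frac12$. Moreover, for every $g\in L^2(\mathbb P)$,
\begin{equation}\label{eq:residual}
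\big|\langle g,(\lambda-\cG)\chi-\phi\rangle\big|\le C\sqrt{\nu_\lambda}\,\|g\|_\lambda .
\end{equation}
\end{thm}

\subsection{Splitting the operators}
Let $\cA_+^\sharp$ and $\cA_-^\sharp$ be defined as in \eqref{eq:A}, with the sum restricted to $q\succ\tau\setminus q$ and the integral to $q\succ\sigma$. Let $\phi^\sharp$ be the restriction of $\phi$ to $q\succ\emptyset$. We denote the remainders by $\cA_\pm^\flat=\cA_\pm-\cA_\pm^\sharp$ and $\phi^\flat=\phi-\phi^\sharp$. The next lemma is the one estimate of substance in the proof. Note that $g$ is arbitrary and that $\cN$ does not appear.

\begin{lem}\label{lem:flat}
If $f\in\cD$ is supported on $\Lambda$ and $\|g\|_\lambda<\infty$, then
\[
|\langle g,\cA_\pm^\flat f\rangle|\le3\sqrt{6M}\,\|Pg\|\,\|Pf\| .
\]
\end{lem}

\begin{proof}
For arbitrary kernels $u$ and $v$, let
\[
\cB(u,v)=\iint_{|q|\le2\rho(\sigma)}|q\times P(\sigma)|\,|u(\sigma)|\,|v(\sigma\cup q)|\,\mu(\dd q)\,\dd\sigma .
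\]
By \eqref{eq:cross}, the integrand is at most $|q|\,|u(\sigma)|\,|Pv|(\sigma\cup q)$. Cauchy--Schwarz then gives $\cB(u,v)^2\le J_1J_2$, where
\begin{align*}
J_1&=\iint_{|q|\le2\rho(\sigma)}|q|\,\rho(\sigma)\,|u(\sigma)|^2\,\mu(\dd q)\,\dd\sigma,\\
J_2&=\iint_{|q|\le2\rho(\sigma)}\frac{|q|}{\rho(\sigma)}\,|Pv|^2(\sigma\cup q)\,\mu(\dd q)\,\dd\sigma .
\end{align*}
By \eqref{eq:mu}, $\int_{|q|\le r}|q|\,\mu(\dd q)\le Mr$, so that $J_1\le2M\|\rho u\|^2$. On the domain of integration, $\rho(\sigma\cup q)\le3\rho(\sigma)$. Hence, by \eqref{eq:sumint},
\[
J_2\le3\int|Pv|^2(\tau)\sum_{q\in\tau}\frac{|q|}{\rho(\tau)}\,\dd\tau\le3\|Pv\|^2 .
\]
Thus $\cB(u,v)\le\sqrt{6M}\,\|\rho u\|\,\|Pv\|$. Now
\[
|\langle g,\cA_+^\flat f\rangle|\le\cB(f,g),\qquad|\langle g,\cA_-^\flat f\rangle|\le\cB(g,f)=\cB(g\one_\Lambda,f),
\]
where the first bound uses \eqref{eq:sumint}. The last equality holds because, by (L1), $f(\sigma\cup q)\ne0$ forces $\sigma\in\Lambda$ or $\sigma=\emptyset$, and $P(\emptyset)=0$. In both cases the first argument of $\cB$ is supported on $\Lambda$, where $\rho\le3|P|$ by (L2).
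\end{proof}

\subsection{Proof of Theorem \ref{th:chi}}
The relation $\succ$ involves only the moduli of the momenta. We may therefore always average over the direction of the largest one, using the identity
\begin{equation}\label{eq:angle}
\int_0^{2\pi}\frac{(q\times p)^2}{|p+q|^2}\,\frac{\dd\theta}{2\pi}=\frac{|p|^2}{2}\qquad\text{for }q=r(\cos\theta,\sin\theta),\quad r>|p|,
\end{equation}
of Lemma \ref{lem:angle}. The remaining radial integrals are given by Lemma \ref{lem:nu}:
\begin{equation}\label{eq:radial}
\int_{|q|>r}\frac{\mu(\dd q)}{2\nu(|q|)}=\nu(r)-\frac12,\qquad\int_{|q|>r}\frac{\mu(\dd q)}{2\nu(|q|)^2}=\log\big(2\nu(r)\big).
\end{equation}

\smallskip\noindent\emph{Step 1: the size of $\chi$.}
The angular average of $|\phi(\{q\})|^2/|q|^2$ is $\frac12$. So the first identity in \eqref{eq:radial} gives $\langle\phi,\chi\rangle=\nu_\lambda-\frac12$.

Next, write $\|P\chi_n\|^2$ as an integral over lacunary lists $p_1,\dots,p_n$; the ordering absorbs the factor $1/n!$ in $\dd\sigma$. By \eqref{eq:chi} and \eqref{eq:angle}, for $q\succ\sigma\neq\emptyset$ the average of $|P\chi|^2(\sigma\cup q)$ over the direction of $q$ is $|P\chi|^2(\sigma)/(2\nu(|q|)^2)$. For $\sigma=\emptyset$ it is $1/(2\nu(|q|)^2)$. Averaging in turn over the directions of $p_n,\dots,p_1$, and then enlarging the domain of integration, we get
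\[
\|P\chi_n\|^2\le\int_{2\sqrt\lambda<|p_1|<\dots<|p_n|}\ \prod_{j=1}^n\frac{\mu(\dd p_j)}{2\nu(|p_j|)^2}=\frac{\big(\log(2\nu_\lambda)\big)^n}{n!}.
\]
Summing over $n$ shows that $\|\sqrt{\cN+1}\,P\chi\|<\infty$ and
\begin{equation}\label{eq:size}
\|P\chi\|^2\le2\nu_\lambda .
\end{equation}
By (L2), $\lambda\le9|P|^2$ on $\Lambda$, so $\chi\in L^2(\mathbb P)$. It is real, because $\phi$ is real and the factors in \eqref{eq:chi} are real numbers, unchanged when all momenta are reversed.

\smallskip\noindent\emph{Step 2: the sharp operators act on $\chi$ by multiplication.}
Only the largest element of a set $\tau$ can satisfy $q\succ\tau\setminus q$. The sum defining $\cA_+^\sharp\chi(\tau)$ therefore has at most one term, and \eqref{eq:chi} says precisely that
\begin{equation}\label{eq:plus}
(\phi^\sharp+\cA_+^\sharp\chi)(\tau)=\nu(|\tau|_\infty)\,|P(\tau)|^2\chi(\tau),
\end{equation}
both sides being zero for $\tau\notin\Lambda$. Since $\nu\ge\frac12$, this and \eqref{eq:crude} show that $|P|^2\chi$ is square integrable. Hence $\chi\in\cD$. Further, by \eqref{eq:chi}, \eqref{eq:angle} and \eqref{eq:radial},
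\begin{equation}\label{eq:minus}
\cA_-^\sharp\chi(\tau)=\chi(\tau)\int_{|q|>2\rho(\tau)}\frac{(q\times P(\tau))^2}{|P(\tau)+q|^2}\,\frac{\mu(\dd q)}{\nu(|q|)}
=\Big(\nu\big(2\rho(\tau)\big)-\frac12\Big)|P(\tau)|^2\chi(\tau).
\end{equation}

\smallskip\noindent\emph{Step 3: the error.}
Inserting \eqref{eq:plus} and \eqref{eq:minus} in \eqref{eq:G}, we obtain
\[
(\lambda-\cG)\chi-\phi=w\chi-\phi^\flat-\cA_+^\flat\chi+\cA_-^\flat\chi,
\]
where, for $\tau\in\Lambda$,
\[
w(\tau)=\lambda+\Big(\nu\big(2\rho(\tau)\big)-\nu(|\tau|_\infty)\Big)|P(\tau)|^2 .
\]
This is where the large terms cancel. By (L2), the two arguments of $\nu$ are within a factor $3$ of each other, so by Lemma \ref{lem:nu} its two values differ by at most $M\log3$. Therefore $|w|\le(9+M\log3)|P|^2$ on $\Lambda$. Also, $\|\phi^\flat\|^2\le\int_{|q|\le2\sqrt\lambda}|q|^2\mu(\dd q)\le2M\lambda$. Lemma \ref{lem:flat} bounds the last two terms, and altogether
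\[
\big|\langle g,(\lambda-\cG)\chi-\phi\rangle\big|\le C\,\|Pg\|\,\|P\chi\|+C\sqrt\lambda\,\|g\| .
\]
In view of \eqref{eq:size} and $\nu_\lambda\ge\frac12$, this proves \eqref{eq:residual}.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Taking $f=\chi$ in \eqref{eq:weak}, we find
\[
\nu_\lambda-\tfrac12=\langle h,(\lambda-\cG)\chi\rangle=R(\lambda)+\langle h,(\lambda-\cG)\chi-\phi\rangle .
\]
By Theorem \ref{th:chi} and Lemma \ref{lem:energy}, it follows that
\[
\big|\tfrac12+R(\lambda)-\nu_\lambda\big|\le C\sqrt{\nu_\lambda R(\lambda)} .
\]
The number $x=\big((\frac12+R(\lambda))/\nu_\lambda\big)^{1/2}$ thus satisfies $|x-x^{-1}|\le C$, whence $(1+C)^{-1}\le x\le1+C$. By Lemma \ref{lem:nu}, this means that
\[
c\sqrt{1+|\log\lambda|}\le\tfrac12+R(\lambda)\le C\sqrt{1+|\log\lambda|} .
\]
Together with \eqref{eq:DR}, this gives the upper bound in \eqref{eq:main} for all $\lambda\le1$, and the lower bound for $\lambda$ below some $\lambda_1>0$. For $\lambda\in[\lambda_1,1]$ the lower bound holds after decreasing $c$, since $D(\lambda)\ge D(1)>0$.
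\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
Let $m(s)=\mathbf E|X(s)|^2$, fix $t\ge1$ and put $\ell=\sqrt{1+\log t}$. As the environment process is stationary, $X$ has stationary increments under $\mathbf E$. In particular, $m(r)\le2m(r+s)+2m(s)$. Averaging over $s\in[0,t]$ gives the upper bound (a familiar step, compare \cite{QV}):
\[
\sup_{r\le t}m(r)\le\frac4t\int_0^{2t}m(s)\,\dd s\le\frac{4e^2}{t}D(1/t)\le Ct\ell .
\]
For the lower bound, cut $[0,s]$ into $\lfloor s/t\rfloor$ intervals of length $t$ and a shorter one. Since $\sqrt m$ is subadditive, $m(s)\le2(s/t)^2m(t)+Ct\ell$ for all $s\ge0$. Integrating against $e^{-s/(Kt)}$, with $K\ge1$, and using \eqref{eq:main}, we get
\[
cK^2t^2\ell\le D\big(1/(Kt)\big)\le4K^3t\,m(t)+CKt^2\ell .
\]
The choice $K=\max(1,2C/c)$ yields $m(t)\ge c\,t\ell/(8K)$.
\end{proof}

\appendix
\section{}\label{app}

We verify the elementary formulas used above.

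\begin{lem}\label{lem:nu}
The function $\nu$ in \eqref{eq:nu} is non-increasing and satisfies \eqref{eq:radial}. Moreover, $\nu(r)-\nu(3r)\le M\log3$ for $r>0$, and $c(1+|\log\lambda|)\le\nu_\lambda^2\le C(1+|\log\lambda|)$ for $0<\lambda\le1$.
\end{lem}

\begin{proof}
By \eqref{eq:mu}, $\nu(r)^2=\frac14+\int_r^\infty\widehat V(s)\,\dd s/s$. The bounds on $\nu_\lambda$ follow, since $\widehat V$ is non-negative, bounded, integrable and at least $\frac12$ near the origin. Differentiating,
\[
-\nu'(r)=\frac{\widehat V(r)}{2r\,\nu(r)}\in\Big[0,\frac Mr\Big],\qquad\nu(\infty)=\frac12 .
\]
This gives monotonicity and the bound on $\nu(r)-\nu(3r)$. It also identifies the two integrals in \eqref{eq:radial} as $-\int_r^\infty\nu'$ and $-\int_r^\infty\nu'/\nu$.
\end{proof}

\begin{lem}\label{lem:angle}
The identity \eqref{eq:angle} holds.
\end{lem}

\begin{proof}
Measure $\theta$ from the direction of $p$ and let $s=|p|/r<1$. By the Fourier series of the Poisson kernel, the integrand equals
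\[
\frac{|p|^2\sin^2\theta}{1+2s\cos\theta+s^2}=\frac{|p|^2}{1-s^2}\cdot\frac{1-\cos2\theta}{2}\,\Big(1+2\sum_{k\ge1}(-s)^k\cos k\theta\Big).
\]
Its average is $\frac{|p|^2}{1-s^2}\cdot\frac{1-s^2}{2}=\frac{|p|^2}{2}$.
\end{proof}

\end{document}
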